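\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The limit spectral graph and the convergence radii for the Mathieu
equation and related tri-diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

The Mathieu equation arises when the variables in the Helmholtz equation are
separated in elliptic coordinates. It reads
\begin{equation}\label{mathieu}
 y''+(\lambda-2q\cos 2x)y=0,\qquad 0\leqslant x\leqslant\pi/2,
\end{equation}
where $q$ is a complex coupling constant and $\lambda$ is the spectral
parameter. Its even and odd solutions of period $\pi$ or $2\pi$ are singled
out by the four pairs of boundary conditions
\begin{equation}\label{bc}
 y(0)=0\ \text{ or }\ y'(0)=0,\qquad y(\pi/2)=0\ \text{ or }\ y'(\pi/2)=0.
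\end{equation}
For $q=0$ each of these problems has simple eigenvalues of the form $m^2$.
They give rise to functions holomorphic near $q=0$, denoted by $a_m(q)$ if
$y'(0)=0$ and by $b_m(q)$ if $y(0)=0$. Let $\rho_m$ be the convergence radius
of the Taylor series of either function.

Our first aim is to find the asymptotics of $\rho_m$ as $m\to\infty$. The
question goes back to Meixner and Sch\"afke~\cite{MS},~\cite{MSW}, who proved
that $\rho_m\leqslant Cm^2$ and conjectured that $m^2$ is the true order.
Volkmer confirmed the order~\cite{V96} and then found an explicit bound from
below~\cite{V98}, see also~\cite[\S28.6(i)]{DLMF}:
\begin{equation}\label{volkmer}
 \liminf_{m\to\infty}\frac{\rho_m}{m^2}\geqslant r_0,\qquad
 r_0=\frac{kk'K^2}{4}=0.51045\ldots
\end{equation}
(these sources use an index close to $m/2$). Here $K$ and $E$ are the complete
elliptic integrals, their modulus $k=0.9089\ldots$ is the root of the equation
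$2E=K$, and $k'=\sqrt{1-k^2}$. As far as we know, neither the matching bound
from above nor the existence of the limit has been proved.

Our approach comes from the work of Shkalikov~\cite{Sh} on a model of the
Orr--Sommerfeld equation. For $q=i/(2\varepsilon^2)$ equation~\eqref{mathieu}
becomes
\[
 -i\varepsilon^2y''-(\cos 2x)\,y=i\varepsilon^2\lambda y,
\]
which is his model with the monotone profile $-\cos 2x$. According
to~\cite{Sh}, the spectrum of such a problem gathers along three curves meeting
at one node, and each curve carries its own quantization rule given by a complex
phase integral. This suggests that an eigenvalue remains holomorphic in $q$
while it travels along the infinite curve, and that its Taylor series breaks
down when it arrives at the node. The formulas of~\cite{Sh} exclude a
neighbourhood of the node and concern one direction in the $q$-plane. We shall
prove a formula free of both restrictions and deduce the following result. Put
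$K'=K(k')$ and
\[
 \vartheta=\arctan\frac{K'}{K},\qquad
 \sigma=\frac4\pi\bigl(\vartheta-\tan\vartheta\,\ln(2\sin\vartheta)\bigr)
 =0.6537\ldots
\]

\begin{theorem}\label{th1}
Both for $a_m(q)$ and for $b_m(q)$,
\[
 \rho_m=r_0\,(m^2-\sigma m)+O(1),\qquad m\to\infty.
\]
Every singular point on the circle of convergence satisfies
$\arg q=\pm\pi/2+O(1/m)$.
\end{theorem}

In the Fourier basis problem~\eqref{mathieu},~\eqref{bc} is tri-diagonal.
Adduci, Djakov and Mityagin~\cite{ADM} posed the same question for the
operators $L+zB$ in $l_2$, where the only nonzero entries of $L$ and $B$ are
\[
 L_{jj}=j^2,\qquad B_{j,j+1}=B_{j+1,j}=j^{\alpha},\qquad j\geqslant1,
 \quad\alpha<2.
\]
Denote by $\lambda_n(z)$ the eigenvalue with $\lambda_n(0)=n^2$ and by $R_n$
the convergence radius of its Taylor series. If $\alpha=0$, then
$4\lambda_n(z)=b_{2n}(4z)$. It was conjectured in~\cite{ADM} that
\begin{equation}\label{conj}
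 R_n\asymp n^{2-\alpha}.
\end{equation}
For $\alpha>0$ the known estimates are $R_n\geqslant cn^{1-\alpha}$,
see~\cite{DM}, and $R_n\leqslant Cn^{2-\alpha}$ for large $n$ when
$0\leqslant\alpha<11/6$, see~\cite{ADM}. A complex quantization rule, this time
for a difference equation, closes the gap.

\begin{theorem}\label{th2}
Let $0\leqslant\alpha<2$. Then there are positive constants $c$ and $C$,
depending on $\alpha$, such that
$cn^{2-\alpha}\leqslant R_n\leqslant Cn^{2-\alpha}$ for all large $n$.
\end{theorem}

The authors of~\cite{ADM} also conjectured the bound
$R_n\leqslant Cn^{2-\alpha}$ for $\alpha<0$, and expected~\eqref{conj} to hold
there as well. The first statement is true and the second is false.

\begin{theorem}\label{th3}
Let $\alpha<0$, so that $B$ is bounded. Then $R_n/n^2\to1/\|B\|$ as
$n\to\infty$.
\end{theorem}

We pass to the proofs. The letters $c$, $C$ stand for positive constants which
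do not depend on $m$ or $n$, and these indices are always assumed to be large.

We begin with the phase integrals of equation~\eqref{mathieu}. Put
\[
 f(s)=\sum_{j\geqslant0}\binom{1/2}{j}^2s^j,\qquad
 g(s)=\sum_{j\geqslant0}\binom{-1/2}{j}^2s^j
 =\frac2\pi\int\limits_0^{\pi/2}\frac{dx}{\sqrt{1-s\sin^2x}}.
\]
The coefficients satisfy $(4j-1)f_j=g_{j-1}-g_j$, so that $f-4sf'=(1-s)g$.
Since $f(1)=4/\pi$, we get in the unit disc
\[
 |(1-s)g-1|\leqslant|s|,\qquad |f-1|\leqslant(4/\pi-1)|s|,\qquad
 |4f'-1|\leqslant(4/\pi-1)|s|.
\]
Hence for $|s|\leqslant16/25$
\begin{equation}\label{args}
 |f-1|<0.18,\quad |\arg f|<\frac\pi{16},\quad |\arg g|<\frac\pi8,\quad
 |\arg((1-s)g)|<\frac\pi4,
\end{equation}
and $\im f$, $\im g$ have the sign of $\im s$. (For $g$ use the integral, and
for $\im f$ use $\re f'>0$.)

Let $s=t^2$ and $\zeta=t/f(s)^2$. By~\eqref{args} the function
$t\zeta'/\zeta=(1-s)g/f$ has positive real part for $|t|\leqslant4/5$. So
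$\zeta(t)$ is univalent in this disc, and $|\zeta|>0.57$ on its boundary. From
now on $t$, $s$, $f$, $g$ are regarded as holomorphic functions of $\zeta$ in
the disc $|\zeta|<0.57$. The function $t(\zeta)$ is univalent, odd and real on
the real axis, and $t'(0)=1$. Therefore it preserves each quadrant.

We replace $\lambda$ by a new spectral parameter $\nu$, setting
\begin{equation}\label{param}
 \zeta=q/\nu^2,\qquad \mu=\nu/f,\qquad \lambda=\mu^2(1+t^2).
\end{equation}
Then $q=\mu^2t$ and $\lambda-2q\cos2x=\mu^2(1-te^{2ix})(1-te^{-2ix})$. The
binomial expansion shows that, for fixed $q$,
\begin{equation}\label{nu}
 \nu=\frac2\pi\int\limits_0^{\pi/2}\sqrt{\lambda-2q\cos2x}\,dx,\qquad
 \frac{\partial\lambda}{\partial\nu}=2\nu w(\zeta),\qquad w=\frac1{fg}.
\end{equation}
The second phase integral will be expressed through the functions
\[
 h(\zeta)=2+\ln\frac\zeta4+\int\limits_0^\zeta\frac{w(v)-1}{v}\,dv,\qquad
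 H(\zeta)=h(\zeta)-\frac{i\pi}2,
\]
defined on the Riemann surface of the logarithm. Since $w$ is even,
$h(e^{-i\pi}\zeta)=h(\zeta)-i\pi$.

\begin{lemma}\label{l1}
The function $H(ir)$ is real and increasing in $r>0$, and
\[
 H(ir_0)=0,\qquad w_0:=w(ir_0)=\frac\pi4\cot\vartheta.
\]
For $0<r\leqslant0.55$ and $|\theta|\leqslant2\pi/3$ we have
\[
 |\im H(ire^{i\theta})|\leqslant C|\theta|,\qquad
 \re H(ire^{i\theta})\leqslant H(ir).
\]
If also $r\geqslant1/4$, then $\re H(ire^{i\theta})\leqslant H(ir)-c\theta^2$.
\end{lemma}

\begin{proof}
We have $\zeta H'=w$, and $w$ is bounded and is positive on the imaginary axis.
This gives the first assertion and the bound for $\im H$. The function
$\re H(ire^{i\theta})$ is even and $\pi$-periodic in $\theta$, with derivative
$-\im w$. For $0<\theta<\pi/2$ the point $t$ lies in the second quadrant, so
$\im s<0$, and $\im w>0$ by~\eqref{args} and the sign rule following it. At
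$\theta=0$ the second derivative equals
\[
 -\zeta w'(\zeta)=-2s\,\frac{dw}{ds}\,\frac{\zeta t'(\zeta)}{t}<0,
\]
because $s<0$ and $dw/ds<0$. The bounds for $\re H$ follow, the last one by
compactness.

Let the modulus $k$ vary for a moment, and take $t=ik'/k$. Put $U=2E(k)-K(k)$
and $U_1=2E(k')-K(k')$. The formulas $\pi g=2K(t)$,
$\pi f=4E(t)-2(1-t^2)K(t)$ and the imaginary modulus transformation give
\[
 g=\frac{2kK'}{\pi},\qquad f=\frac{2U_1}{\pi k}.
\]
Legendre's relation reads $KU_1+K'U=\pi$, and the differentiation formulas for
$E$ and $K$ read
\[
 2t\frac{dU}{dt}=K+(k^2-k'^2)U,\qquad 2t\frac{dU_1}{dt}=-K'+(k^2-k'^2)U_1.
\]
Consequently
\[
 t\frac{d}{dt}\,\frac{\pi U}{2U_1}=\frac{\pi^2}{4U_1^2}=\frac{1-s}{f^2}
 =t\frac{dH}{dt}.
\]
Both $\pi U/(2U_1)$ and $H$ equal $2+\ln(k'/4)+o(1)$ as $k'\to0$, so they
coincide. Thus $H=0$ when $2E=K$. At this point $U_1=\pi/K$ and $f=2/(kK)$,
whence $\zeta=ir_0$ and $w=\pi K/(4K')$.
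\end{proof}

The next lemma represents the characteristic determinant by three exponentials.
They have comparable size when $q/\nu^2$ is close to $ir_0$, which corresponds
to the node of the spectral graph. The use of Wronskians of rotated decaying
solutions in the proof is a standard device, see~\cite{Si}.

\begin{lemma}\label{l2}
Let $\nu=m+2u/\pi$, $|u|\leqslant2$, $0<|q|\leqslant0.54\,m^2$,
$0\leqslant\arg q\leqslant\pi$, and let $\lambda$ be given by~\eqref{param}. Up
to a holomorphic factor without zeros, the characteristic determinant of
problem~\eqref{mathieu},~\eqref{bc} equals
\begin{equation}\label{three}
 2\sin u-\varkappa\,e^{\nu H(q/\nu^2)}+O(1/m).
\end{equation}
Here $\varkappa=i^m$ for the problem defining $a_m$ and $\varkappa=-i^m$ for
the problem defining $b_m$. The remainder is holomorphic, and its estimate is
uniform in $u$ and $q$.
\end{lemma}

\begin{proof}
In the variable $\xi=i(x-\pi/2)$ the equation takes the form
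\[
 y''=P(\xi)y,\qquad
 P=\lambda+2q\cosh2\xi=\mu^2\bigl((1+t)^2+4t\sinh^2\xi\bigr).
\]
The ends $x=0$ and $x=\pi/2$ become $\xi=-i\pi/2$ and $\xi=0$. In the variable
$Z=\sqrt q\,e^{\xi}$ we have
$y_{ZZ}+Z^{-1}y_Z=(1+\lambda Z^{-2}+q^2Z^{-4})y$. By the theory of irregular
singular points~\cite[Ch.~7]{Ol} there is a unique solution $\psi$ with
\[
 \psi\sim Z^{-1/2}e^{-Z},\qquad Z\to\infty,\quad|\arg Z|<3\pi/2.
\]
This asymptotics can be differentiated, and $\psi$ is holomorphic in $\ln Z$,
$\lambda$ and $q^2$. Write $\psi=\psi(\xi)$ and put $Q(q)=-\psi(0)\psi'(0)$.
The replacement of $q$ by $e^{-i\pi}q$ turns $\psi(\xi)$ into
$\psi(\xi-i\pi/2)$, and it does not change $\lambda$ in~\eqref{param}.

Let $\epsilon_0=1$ or $-1$ according as the condition at $x=0$ is $y'=0$ or
$y=0$, and define $\epsilon_1$ in the same way at $x=\pi/2$. Then
$\epsilon_0\epsilon_1=(-1)^m$. The solutions
\[
 y_0=\psi(\xi)+\epsilon_0\psi(-i\pi-\xi),\qquad
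 y_1=\psi(\xi)+\epsilon_1\psi(-\xi)
\]
satisfy the first and the second condition~\eqref{bc}, respectively. They are
nontrivial if $Q(q)Q(e^{-i\pi}q)\ne0$. Let $W(y,\tilde y)=y\tilde y'-y'\tilde y$.
The asymptotics at infinity gives $W(\psi(\xi),\psi(\xi-i\pi))=2i$, and so we
have the exact formula
\begin{equation}\label{exact}
 \tfrac12W(y_1,y_0)=\epsilon_0Q(e^{-i\pi}q)-\epsilon_1Q(q)
 -i\epsilon_0\epsilon_1.
\end{equation}
We claim that, uniformly for $0<|q|\leqslant0.54\,m^2$ and
$|\arg q|\leqslant\pi$,
\begin{equation}\label{Q}
 Q(q)=e^{-\nu h(q/\nu^2)}\bigl(1+O(1/m)\bigr).
\end{equation}
Substituting this into~\eqref{exact} and dividing by
$\epsilon_0i^{m+1}e^{-\nu H}$, we obtain~\eqref{three}.

To prove~\eqref{Q} we use the Liouville--Green
theorem~\cite[Ch.~6, \S11]{Ol}. Suppose that on a path from $0$ to infinity
$P\ne0$, the function $\re\int_0^\xi\sqrt P$ increases, and
$V=\int|P^{-1/4}(P^{-1/4})''|\,|d\xi|$ is finite. The theorem provides a solution
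\begin{equation}\label{LG}
 P^{-1/4}\exp\Bigl(-\int_0^\xi\sqrt P\Bigr)\bigl(1+\eta(\xi)\bigr),\qquad
 |\eta|,\ |P^{-1/2}\eta'|\leqslant e^V-1,
\end{equation}
with $\eta\to0$ at infinity.

Put $\varphi=\arg t$. Since $t(\zeta)$ preserves the quadrants,
$|\varphi|\leqslant\pi+O(1/m)$. Take the path
$\sinh\xi=\tau e^{-i\varphi/4}$, $\tau\geqslant0$. On this path
\begin{equation}\label{path}
 P\Bigl(\frac{d\xi}{d\tau}\Bigr)^2=\mu^2\,
 \frac{(1+t)^2+4|t|\tau^2e^{i\varphi/2}}{e^{i\varphi/2}+\tau^2}.
\end{equation}
Let $\varphi\geqslant0$, the other case being symmetric. Up to $O(1/m)$, both
terms of the numerator have arguments in $[0,2\pi/3]$ (as $|t|\leqslant4/5$),
the denominator has argument in $[0,\pi/2]$, and $|\arg\mu^2|\leqslant\pi/8$.
So the argument of~\eqref{path} lies in $(-5\pi/6,5\pi/6)$. Hence
$\re\int_0^\xi\sqrt P$ increases for the branch $\sqrt P\sim Z$, and the path
ends in the sector $|\arg Z|<\pi/2$. Moreover,
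\[
 |P|\asymp m^2(1+|t|\tau^2),\quad |P'|+|P''|\leqslant Cm^2|t|(1+\tau^2),\quad
 |d\xi|\leqslant\frac{C\,d\tau}{1+\tau}.
\]
Therefore, uniformly down to $t=0$,
\[
 V\leqslant\frac Cm\int\limits_0^\infty
 \frac{|t|(1+\tau)\,d\tau}{(1+|t|\tau^2)^{3/2}}\leqslant\frac{2C}{m}.
\]
The solutions $\psi$ and~\eqref{LG} both decay along the path, so they are
proportional. Comparing them at infinity and using $P'(0)=0$, we find
\[
 Q=e^{2A}\bigl(1+O(1/m)\bigr),\qquad
 A=\lim_{\xi\to\infty}\Bigl(\int_0^\xi\sqrt P-\sqrt q\,e^\xi\Bigr).
\]

It remains to check that $2A=-\nu h$. The ratio $A/\nu$ is a holomorphic
function of $\ln\zeta$ alone, so we may fix $q>0$ and take $\lambda$ large and
positive. The identity
\[
 4(\lambda^2-4q^2)\,\partial_\lambda^2\sqrt P+\sqrt P
 =\partial_\xi\,\frac{2q\sinh2\xi}{\sqrt P}
\]
shows that $A$ and $\nu$, as functions of $\lambda$, both solve the equation
$4(\lambda^2-4q^2)Y''+Y=0$. Their Wronskian is constant, so
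$\partial_\lambda(2A/\nu)=\mathrm{const}/\nu^2$. Omitting the term
$qe^{-2\xi}$ in $P$ changes $A$ by $O(\lambda^{-1/2})$ and makes the integral
elementary. This gives $2A/\nu=\ln(4\lambda/q)-2+o(1)$ as $\lambda\to\infty$,
and so the constant equals $1$. On the other hand,
$\partial_\lambda h(q/\nu^2)=-1/\nu^2$ by~\eqref{nu}, and
$h=2-\ln(4\lambda/q)+o(1)$. Thus $2A/\nu+h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We shall use the identities
\begin{equation}\label{sigma}
 w_0\Bigl(\frac{4\vartheta}{\pi}-\sigma\Bigr)=\ln(2\sin\vartheta),\qquad
 e^{-w_0\sigma}=2\sin\vartheta\,e^{-\vartheta\cot\vartheta},
\end{equation}
each of which restates the definition of $\sigma$.

\emph{The bound from below.} Fix a real number $T$ and let
\[
 0<|q|\leqslant\rho(T):=r_0(m^2-\sigma m+T),\qquad\im q\geqslant0,\qquad
 |u|=\vartheta.
\]
The constants below do not depend on $T$, provided that $m\geqslant m(T)$.
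Write $q/\nu^2=ire^{i\theta}$. Then
$r\leqslant\bar r:=\rho(T)/(m-2\vartheta/\pi)^2$, and by Lemma~\ref{l1}
and~\eqref{sigma}
\[
 H(ir)\leqslant H(i\bar r)=w_0\ln\frac{\bar r}{r_0}+O(m^{-2})
 =\frac{\ln(2\sin\vartheta)}{m}+\frac{w_0T+O(1)}{m^2}.
\]
If $r\leqslant1/4$, Lemma~\ref{l1} gives $\re(\nu H)\leqslant-cm$. If
$r\geqslant1/4$, it gives
\begin{equation}\label{key}
\begin{split}
 \re(\nu H)&\leqslant\re\nu\,\bigl(H(i\bar r)-c\theta^2\bigr)+C|\theta|\\
 &\leqslant\ln(2\sin\vartheta)+\frac{w_0T+C_1}{m}-\frac c2\,m\theta^2.
\end{split}
\end{equation}
The product formula for the sine shows that
$|2\sin u|\geqslant2\sin\vartheta$ for $|u|=\vartheta$. Choose $T=T_0$ negative
and large in modulus. Then on this circle the first term of~\eqref{three}
exceeds the sum of the moduli of the other two. By Rouch\'e's theorem the
characteristic determinant has exactly one zero $u(q)$ in the disc
$|u|<\vartheta$ and none on its boundary. The same is evident for $q=0$, and it
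follows for $\im q<0$ by complex conjugation. Hence $u(q)$ is holomorphic for
$|q|<\rho(T_0)$. Through~\eqref{param} it defines a holomorphic eigenvalue equal
to $m^2$ at $q=0$. So $\rho_m\geqslant\rho(T_0)$.

\emph{The bound from above.} Near $q=ir_0m^2$ take $v=mH(q/m^2)$ as a new
variable. For bounded $v$ Lemma~\ref{l1} gives
$q=ir_0m^2\exp\bigl(v/(w_0m)+O(m^{-2})\bigr)$, whence
\begin{equation}\label{modq}
 |q|=r_0\Bigl(m^2+\frac{m\re v}{w_0}\Bigr)+O(1).
\end{equation}
Also $\nu H(q/\nu^2)=v-u\cot\vartheta+O(1/m)$. By Lemma~\ref{l2} the
characteristic equation takes the form
\begin{equation}\label{local}
 \Phi(u)=\varkappa e^{v}+O(1/m),\qquad\Phi(u)=2e^{u\cot\vartheta}\sin u,
\end{equation}
with a holomorphic remainder. The derivative
$\Phi'(u)=2e^{u\cot\vartheta}\sin(u+\vartheta)/\sin\vartheta$ has a simple zero
at $u=-\vartheta$. Choose $v_0$ with $\varkappa e^{v_0}=\Phi(-\vartheta)$ and
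$|\im v_0|\leqslant\pi$. By~\eqref{sigma}, $\re v_0=-w_0\sigma$.

Fix a small disc around $u=-\vartheta$ and then a small $\delta>0$. For
$|v-v_0|\leqslant2\delta$ the limit equation
$\Phi(u)=\Phi(-\vartheta)e^{v-v_0}$ has exactly two roots in this disc and none
on its boundary. The square of their difference is holomorphic in $v$, and its
only zero is a simple one at $v_0$. Equation~\eqref{local} also has two roots in
the disc. Their symmetric functions are given by contour integrals and differ
from the limit ones by $O(1/m)$. Therefore these two roots form one two-valued
function, whose only singularity is a square root branch point
$v_1=v_0+O(1/m)$.

At $v=v_0-\delta$ one of the two limit roots lies in the interval
$(-\vartheta,0)$, and $|q|<\rho(T_0)$ by~\eqref{modq}. The nearby root
of~\eqref{local} lies in the disc $|u|<\vartheta$, so it is $u(q)$. Continue it
along the segment from $v_0-\delta$ to $v_1$. It has a branch point at the end,
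and so has the eigenvalue, since $\partial\lambda/\partial\nu\ne0$
by~\eqref{nu}. On the segment $\re v\leqslant-w_0\sigma+O(1/m)$.
Now~\eqref{modq} gives $\rho_m\leqslant r_0(m^2-\sigma m)+O(1)$.

\emph{The singular points.} Fix $T$ such that $\rho(T)>\rho_m$ for all large
$m$. We have $\theta=\arg q-\pi/2+O(1/m)$. If $|\arg q-\pi/2|\geqslant C_2/m$
with a large $C_2$, the last term of~\eqref{key} makes Rouch\'e's theorem
applicable for all $|q|\leqslant\rho(T)$. Along such rays the eigenvalue
continues beyond the circle of convergence. The lower half-plane is symmetric.
\end{proof}

We turn to the operators $L+zB$. Write the spectral parameter as $\mu^2$ (the
notation of the preceding proofs is no longer in force), and for $\re x>0$ put
\[
 d(x)=x^2-\mu^2,\qquad\beta(x)=\frac{z^2x^{2\alpha}}{d(x)\,d(x+1)}.
\]
Elimination of the unknowns $y_1,\dots,y_{j-1}$ from the equation
$(L+zB-\mu^2)y=0$, when it is possible, multiplies the diagonal entry $d(j)$ by
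$1-\gamma_j$, where $\gamma_1=0$ and
\begin{equation}\label{rec}
 \gamma_{j+1}=\frac{\beta(j)}{1-\gamma_j}.
\end{equation}
Let $p=\lfloor n/4\rfloor$. We are led to the system
\begin{equation}\label{tail}
\begin{aligned}
 (1-\gamma_p)\,d(p)\,y_p+zp^\alpha y_{p+1}&=0,\\
 z(j-1)^\alpha y_{j-1}+d(j)\,y_j+zj^\alpha y_{j+1}&=0,\qquad j>p,
\end{aligned}
\end{equation}
in which it is convenient to regard $\gamma_p$ as an arbitrary function.

\begin{lemma}\label{l3}
Let $\alpha<2$ and $0<\delta\leqslant1/10$. There are $\varepsilon_0>0$, $n_0$
and $C$, depending only on $\alpha$ and $\delta$, with the following property.
Let $n\geqslant n_0$, $0<\varepsilon\leqslant\varepsilon_0$, and let
$\gamma_p(\mu,z)$ be holomorphic, with $|\gamma_p|\leqslant1/2$, for
\[
 |\mu-n|<\delta n,\qquad|z|<\varepsilon n^{2-\alpha}.
\]
Then there are holomorphic functions $\mu_l(z)$, $l=n,n+1$, in the disc
$|z|<\varepsilon n^{2-\alpha}$, with $|\mu_l-n|\leqslant\delta n/2$, such that
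for $\mu=\mu_l(z)$ system~\eqref{tail} has a nontrivial exponentially decaying
solution. Moreover,
\[
 \mu_l(0)=l,\qquad|\mu_l(z)-l|\leqslant C(\varepsilon^2n+1),\qquad
 |\mu_{n+1}(z)-\mu_n(z)|\geqslant4/5.
\]
\end{lemma}

The proof moves the lattice of indices into the complex plane, away from the
turning points. It is a local version of Hill's evaluation of his
determinant~\cite[\S19.42]{WW}, in the spirit of the complex WKB method for
difference equations~\cite{BF}.

\begin{proof}
\emph{Continued fractions.} In the region
\[
 D=\{x:\ \re x\geqslant n/5,\ |x-n|\geqslant n/5\}
\]
we have $|d(x)|,|d(x+1)|\geqslant c|x|^2$, and so
$|\beta(x)|\leqslant C\varepsilon^2$. For $x\in D$ the map
$v\mapsto\beta(x)/(1-v)$ sends the disc $|v|\leqslant1/2$ into the disc
$|v|\leqslant C\varepsilon^2$ and has Lipschitz constant at most
$C\varepsilon^2$. Hence the continued fraction defined by
\[
 \tau(x)=\frac{\beta(x)}{1-\tau(x+1)}
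\]
converges to a holomorphic function $\tau(x)=O(\varepsilon^2)$ wherever the ray
$x+[0,\infty)$ lies in $D$.

Put $a=\lfloor n/2\rfloor$, $b=2n$, $N=\lfloor n/5\rfloor$. Let $\gamma_j$,
$p<j\leqslant a$, be obtained from $\gamma_p$ by~\eqref{rec}. For
$|\re x-a|\leqslant n/20$ let $\gamma(x)$ be the result of $N$ steps
of~\eqref{rec} started with the value $0$ at the point $x-N$. This function is
holomorphic, $\gamma(x)=O(\varepsilon^2)$, and the contraction property gives
\begin{equation}\label{forget}
 \Bigl|\gamma(x+1)-\frac{\beta(x)}{1-\gamma(x)}\Bigr|
 \leqslant(C\varepsilon^2)^N,\qquad
 |\gamma(a)-\gamma_a|\leqslant(C\varepsilon^2)^N.
\end{equation}

\emph{The shifted determinant.} Consider the symmetric tri-diagonal matrix with
rows labelled by $x=a+s,\,a+1+s,\dots,b+s$, with diagonal entries $d(x)$, and
with the entry $zx^\alpha$ between $x$ and $x+1$. Multiply its first diagonal
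entry by $1-v$ and its last one by $1-\tau(b+s)$. Let $F(s,v)$ be the
determinant of the resulting matrix divided by $\prod_xd(x)$, and put
\[
 G(s,v)=F(s,v)\sin\pi(s-\mu),\qquad G(s)=G(s,\gamma(a+s)).
\]
For $|\re s|\leqslant1$ the function $G(s,v)$ is holomorphic, since the sine
cancels the zeros of the product. It is affine in $v$.

The factor $\sin\pi\mu/\prod_{j=a}^bd(j)$ has no zeros for $|\mu-n|<\delta n$.
So if $G(0,\gamma_a)=0$, the matrix has a null vector $(y_a,\dots,y_b)$. The
formulas
\[
 y_{j+1}=\frac{-zj^\alpha y_j}{d(j+1)(1-\tau(j+1))}\quad(j\geqslant b),\qquad
 y_j=\frac{-zj^\alpha y_{j+1}}{d(j)(1-\gamma_j)}\quad(p\leqslant j<a)
\]
extend it to an exponentially decaying solution of~\eqref{tail}. Thus we have to
find zeros of $G(0,\gamma_a)$.

First we note the rough bound
\begin{equation}\label{rough}
 |G(s,v)|\leqslant C^n,\qquad|\re s|\leqslant1,\quad|\im s|\leqslant n,\quad
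 |v|\leqslant1,
\end{equation}
with $C$ independent of $\varepsilon$. Indeed, the determinant is at most
$(Cn^2)^{b-a+1}$ in modulus, and $|x+\mu|\geqslant n$ for each row. Let $j_0$ be
the integer nearest to $\re(\mu-s)$. Then
$|\sin\pi(s-\mu)|\leqslant C^n|j_0+s-\mu|$ and
\[
 \prod_{j\ne j_0}|j+s-\mu|\geqslant2^{a-b}(j_0-a)!\,(b-j_0)!
 \geqslant(cn)^{b-a}.
\]
This proves~\eqref{rough}. We take $\varepsilon_0$ so small that a change of $v$
of the size~\eqref{forget} changes $G(s,v)$ by at most $e^{-10n}$. In
particular, $G(0,\gamma_a)=G(0)+O(e^{-10n})$.

Now form the matrix of the same kind with rows $a+s,\dots,b+1+s$ and with
$v=\gamma(a+s)$. Eliminating either its last row or its first row, we get
\[
 \bigl(1-\tau(b+1+s)\bigr)F(s,v)
 =(1-v)\,F\Bigl(s+1,\frac{\beta(a+s)}{1-v}\Bigr).
\]
Together with~\eqref{forget} this gives, for $s\in[-in,in]$,
\begin{equation}\label{period}
\begin{gathered}
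 G(s+\tfrac12)=-e^{\ell(s)}G(s-\tfrac12)+O(e^{-10n}),\\
 \ell(s)=\ln\frac{1-\tau(b+s+\frac12)}{1-\gamma(a+s-\frac12)}.
\end{gathered}
\end{equation}
The function $\ell$ is holomorphic and is $O(\varepsilon^2)$ in the whole strip
$|\re s|\leqslant1$. Define $\Lambda$ in this strip by N\"orlund's formula
\[
 \Lambda(0)=0,\qquad\Lambda'(s)=\frac\pi2\int\limits_{-\infty}^{\infty}
 \frac{\ell(s+it)}{\cosh^2\pi t}\,dt=O(\varepsilon^2).
\]
Then $\Lambda(s+\frac12)-\Lambda(s-\frac12)=\ell(s)$ for $\re s=0$. To see this,
take a primitive $\ell_1$ of $\ell$ and integrate
$\pi^2\ell_1(s+v)/\sin^2\pi v$ over the boundary of the strip
$|\re v|\leqslant1/2$.

\emph{The quantization rule.} By the residue theorem
\[
 2i\,G(0)=\oint\frac{G(s)e^{-\Lambda(s)}}{\sin\pi s}\,ds,
\]
where the contour is the rectangle with vertices $\pm\frac12\pm in$.
By~\eqref{period} the contributions of the vertical sides cancel up to
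$O(e^{-9n})$. In the discs $|s\mp in|\leqslant n/20$ all the rows lie in $D$,
and elimination from the last row to the first gives
\[
 F(s,\gamma(a+s))=\bigl(1-\gamma(a+s)-\tau(a+s)\bigr)
 \prod_{j=a+1}^{b}\bigl(1-\tau(j+s)\bigr).
\]
The logarithm of this function is $O(\varepsilon^2n)$ in these discs. By
Cauchy's estimate it varies by $O(\varepsilon^2)$ along each horizontal side,
and so does $\Lambda$. Also
$\sin\pi(s-\mu)/\sin\pi s=e^{\pm i\pi\mu}(1+O(e^{-n}))$ for $\im s=\pm n$.
Therefore
\begin{equation}\label{two}
 2i\,G(0,\gamma_a)=e^{-i\pi\mu+\theta_-}-e^{i\pi\mu+\theta_+}+O(e^{-9n}),
\end{equation}
where the functions $\theta_\pm(\mu,z)$ are holomorphic,
$|\theta_\pm|\leqslant C(\varepsilon^2n+1)$ and $\theta_\pm(\mu,0)=O(e^{-n})$.
The first exponential is at least $e^{-n}$ in modulus. So the remainder, which
is holomorphic, can be absorbed into $\theta_-$ without changing these
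properties.

Put $\Theta=(\theta_+-\theta_-)/(2\pi i)$. Then $G(0,\gamma_a)=0$ whenever
\[
 \mu+\Theta(\mu,z)\in\mathbb Z.
\]
For small $\varepsilon_0$ and large $n_0$ we have
$|\Theta|\leqslant\delta n/8$, and hence $|\partial_\mu\Theta|\leqslant1/4$ in
the disc $|\mu-n|\leqslant\delta n/2$. For $l=n,n+1$ the map
$\mu\mapsto l-\Theta(\mu,z)$ is a contraction of this disc. Its fixed point
$\mu_l(z)$ is holomorphic in $z$ and satisfies both required inequalities.
Finally, for $z=0$ we have $G(0,\gamma_a)=-\sin\pi\mu$. So $\mu_l(0)$ is an
integer within $O(e^{-n})$ of $l$, and $\mu_l(0)=l$.
\end{proof}

For the bounds from above we need two general remarks. For real $z$ the operator
$L+zB$ is self-adjoint with simple spectrum, so $\lambda_n(z)$ is its $n$-th
eigenvalue in increasing order. Next, the pairs $(z,\lambda)$ in which $\lambda$
is an eigenvalue form the zero set of an entire
function~\cite[Proposition~1]{ADM}. Hence $\lambda_n(z)$ is an eigenvalue for
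all $|z|<R_n$. Let $\alpha_+=\max(\alpha,0)$. For a unit vector $y$ H\"older's
inequality gives $|(By,y)|\leqslant2(Ly,y)^{\alpha_+/2}$, and therefore
$\re\lambda_n(z)\geqslant-C|z|^{2/(2-\alpha_+)}$. Thus the functions
\begin{equation}\label{en}
 e_n(\zeta)=n^{-2}\lambda_n(n^{2-\alpha_+}\zeta),\qquad e_n(0)=1,
\end{equation}
have real parts bounded from below uniformly in $n$ on bounded sets. So any
subsequence of them which is holomorphic in a fixed disc centered at the origin
is locally bounded in that disc.

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\delta=1/10$, $|\mu-n|<\delta n$ and $|z|<\varepsilon n^{2-\alpha}$ with a
small fixed $\varepsilon$. Since $\alpha\geqslant0$, we have
$|\beta(j)|\leqslant C\varepsilon^2$ for all $1\leqslant j<p$. Hence the
elimination~\eqref{rec} is possible and produces a holomorphic $\gamma_p$ with
$|\gamma_p|\leqslant1/2$. By Lemma~\ref{l3}, $\mu_n(z)^2$ is a holomorphic
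eigenvalue of $L+zB$ equal to $n^2$ at the origin. So
$R_n\geqslant\varepsilon n^{2-\alpha}$.

For $0\leqslant\alpha\leqslant1$ the bound from above is contained in the result
of~\cite{ADM} quoted after~\eqref{conj}. Let $1<\alpha<2$, and define
$\zeta_0>0$ by
\[
 \frac1\pi\int\limits_0^{\pi/2}(2\zeta_0\cos\varphi)^{1/(2-\alpha)}\,d\varphi=1.
\]
We shall prove that $\limsup R_n/n^{2-\alpha}\leqslant\zeta_0$.

For $\lambda\geqslant0$ and real $s$ the set
$\{x>0:\,x^2-sx^\alpha<\lambda\}$ is an interval $(0,X(s,\lambda))$, possibly
empty. Put
\[
 S(\lambda,\zeta)=\frac1\pi\int\limits_0^\pi
 X(2\zeta\cos\varphi,\lambda)\,d\varphi.
\]
This function is continuous, increases strictly to infinity in $\lambda$, and
$S(0,\zeta)=(\zeta/\zeta_0)^{1/(2-\alpha)}$ for $\zeta>0$.

For fixed $\zeta,\lambda>0$ the matrix $n^{-2}(L+n^{2-\alpha}\zeta B)$ has
$nS(\lambda,\zeta)+o(n)$ eigenvalues below $\lambda$. Indeed, choose $M$ such
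that $x^2-2\zeta x^\alpha>\lambda$ for $x\geqslant M$. Cut the matrix into
blocks of length $\lfloor\eta n\rfloor$ covering the indices $j\leqslant Mn$,
and one infinite block. This is a perturbation whose rank is bounded in $n$. The
infinite block has no spectrum below $\lambda$. The block starting at $j=xn$
differs in norm by $O(\eta)$ from a tri-diagonal Toeplitz matrix, whose
eigenvalues are $x^2-2\zeta x^\alpha\cos\varphi$ with $\varphi$ equally spaced
in $(0,\pi)$. It remains to let $n\to\infty$ and then $\eta\to0$. Consequently,
for $0<\zeta<\zeta_0$ the numbers $e_n(\zeta)$ converge to the root
$\lambda(\zeta)>0$ of the equation $S(\lambda,\zeta)=1$.

We find the order with which $\lambda(\zeta)$ vanishes at $\zeta_0$. Let
$0<\lambda\leqslant1$, $X=X(s,\lambda)$ and $X_0=X(s,0)$. If $s<0$, then $X_0=0$
and
\[
 |s|X^\alpha\leqslant\lambda\leqslant(1+|s|)X^\alpha.
\]
If $s>0$, then $X_0^{2-\alpha}=s$, and by concavity of $t^{2-\alpha}$
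\[
 \lambda=X^2\bigl(1-(X_0/X)^{2-\alpha}\bigr)\geqslant(2-\alpha)X(X-X_0)
 \geqslant(2-\alpha)\,s\,(X-X_0)^\alpha.
\]
Since $|\cos\varphi|^{-1/\alpha}$ is integrable, we obtain
$S(\lambda,\zeta)-S(0,\zeta)\asymp\lambda^{1/\alpha}$ for $\zeta$ near
$\zeta_0$. Hence $\lambda(\zeta)\asymp(\zeta_0-\zeta)^\alpha$ as
$\zeta\uparrow\zeta_0$. The exponent is not an integer, so $\lambda(\zeta)$ has
no holomorphic extension to $\zeta_0$. But if
$\limsup R_n/n^{2-\alpha}>\zeta_0$, Montel's theorem applied to the
functions~\eqref{en} would provide such an extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Fix $0<\delta\leqslant1/10$, and let $|\mu-n|<\delta n$,
$|z|<(1-3\delta)n^2/\|B\|$. This corresponds to $\varepsilon=O(n^\alpha)\to0$ in
Lemma~\ref{l3}. Put $r=\lfloor\delta n\rfloor$, and let $T_r$ be the upper left
$r\times r$ block of $L+zB$. Then
\[
 |\mu|^2-\|T_r\|\geqslant\bigl((1-\delta)^2-\delta^2-(1-3\delta)\bigr)n^2
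 =\delta n^2.
\]
So the first $r$ unknowns can be eliminated at once, with the result
\[
 \gamma_{r+1}=\frac{z^2r^{2\alpha}}{d(r+1)}\,
 \bigl[(T_r-\mu^2)^{-1}\bigr]_{rr}=O(n^{2\alpha}).
\]
Also $\beta(j)=O(n^{2\alpha})$ for $r<j<p$, so~\eqref{rec} gives
$|\gamma_p|\leqslant1/2$. By Lemma~\ref{l3} the function $\lambda_n(z)$ is
holomorphic and equals $n^2(1+o(1))$ in the chosen disc. Thus
$\liminf R_n/n^2\geqslant1/\|B\|$, and $e_n\to1$ near the origin.

Suppose that $R_n\geqslant(1+\eta)n^2/\|B\|$ along a subsequence, for some
$\eta>0$. By Vitali's theorem $e_n'\to0$ along it, locally uniformly for
$|\zeta|<(1+\eta)/\|B\|$. Since $e_n'(\zeta)=\lambda_n'(n^2\zeta)$, we reach a
contradiction once we find real points $z$ with
\begin{equation}\label{slope}
 0<z\leqslant(1+o(1))\,n^2/\|B\|,\qquad\lambda_n'(z)\geqslant\|B\|/2.
\end{equation}

Let $0\leqslant z<2n^2/\|B\|$. Delete the two entries of $L+zB$ linking the
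indices $p-1$ and $p$. The matrix splits into a finite block and an infinite
one. Apply Lemma~\ref{l3} with $\gamma_p=0$, and put $\omega_l(z)=\mu_l(z)^2$,
$l=n,n+1$. The infinite block has simple spectrum, so $\omega_l(z)$ is its
eigenvalue with the number $l-p+1$. By the lemma
\[
 \omega_l(z)=n^2(1+o(1)),\qquad\omega_{n+1}(z)-\omega_n(z)\geqslant n.
\]
Let $\chi(z)$ be the largest eigenvalue of the finite block. It is convex in
$z$, $\chi(0)\leqslant n^2/16$, and $\chi(z)\geqslant z(\|B\|-o(1))$ because the
entries of $B$ are nonnegative. Let $z_2$ be the first point at which
$\chi=\omega_{n+1}$, and let $z_1$ be the last point before it at which
$\chi=\omega_n$. Then $z_2\leqslant(1+o(1))n^2/\|B\|$. The function
$\chi-\omega_n$ has Lipschitz constant at most $2\|B\|$, so
$z_2-z_1\geqslant n/(2\|B\|)$. By convexity
\begin{equation}\label{convex}
 \frac{\chi(z_2)-\chi(z_1)}{z_2-z_1}\geqslant\frac{\chi(z_1)-\chi(0)}{z_1}
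 \geqslant\Bigl(\frac{15}{16}-o(1)\Bigr)\|B\|.
\end{equation}

For $z\in[z_1,z_2]$ we have $\omega_n\leqslant\chi\leqslant\omega_{n+1}$, so
$\chi(z)$ is the $n$-th eigenvalue of the split matrix. Restore the deleted
entries with a factor $t\in[0,1]$. They are $o(n^2)$, so the $n$-th eigenvalue
remains $n^2(1+o(1))$. For $t>0$ it is simple, and its real unit eigenvector
satisfies
\[
 |y_j|\leqslant Cn^\alpha(|y_{j-1}|+|y_{j+1}|),\qquad
 n/8\leqslant j\leqslant3n/8.
\]
Iterating this inequality $\lfloor n/10\rfloor$ times, we get
$|y_p|\leqslant e^{-n}$. The derivative of the eigenvalue with respect to $t$
equals $2z(p-1)^\alpha y_{p-1}y_p=o(1)$. Hence $\lambda_n(z)=\chi(z)+o(1)$ on
$[z_1,z_2]$. Now~\eqref{convex} and the mean value theorem give~\eqref{slope}.
\end{proof}

Theorem~\ref{th1} shows that Volkmer's bound~\eqref{volkmer} is sharp, and it
agrees with the description of the branch points which Hunter and
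Guerrieri~\cite{HG} obtained by computation and by formal WKB arguments. The
formula is accurate even for small indices. The tabulated radii for $a_2$,
$a_6$, $a_{10}$, $a_{14}$ are $1.469$, $16.471$, $47.806$,
$95.475$~\cite[Table~28.6.1]{DLMF}, while $r_0(m^2-\sigma m)$ takes the values
$1.374$, $16.374$, $47.709$, $95.378$. Theorems~\ref{th2} and~\ref{th3} decide
conjecture~\eqref{conj} for every $\alpha<2$. Together with Theorem~\ref{th1}
they also give the leading constant for $\alpha\leqslant0$. For $0<\alpha<2$ we
have determined only the order of $R_n$, and the existence of the limit of
$R_n/n^{2-\alpha}$ is not proved here.

\end{document}
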